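# Serrin's problem in convex cones: rough domains and general convex Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lipschitz weak solutions of Serrin's overdetermined problem for $\operatorname{div}DF(\nabla u)=-1$ in an arbitrary convex cone, possibly with a homogeneous weight. The domain is only a set of finite perimeter, and no second derivatives are assumed. The Lagrangian $F$ may be degenerate and need not be a function of a norm. In the unweighted case, for a class of Lagrangians containing every $f(H(\xi))$, we also prove that a finite-energy solution is Lipschitz exactly when the perimeter satisfies an upper density bound. This removes the regularity hypotheses from the theorem of Ciraolo and Roncoroni. In $\mathbb R^N$ it removes the lower Ahlfors bound and the $\beta$-number hypothesis from the anisotropic theorem of Figalli and Zhang, and extends that theorem to degenerate operators.

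## 1. Introduction

### 1.1 Known results

Serrin [S] and Weinberger [W] proved that a smooth bounded domain is a ball if its torsion function has constant normal derivative. Anisotropic versions are proved in [CS, WX, BC].

**Convex cones.** Pacella and Tralli [PT] proved the analogue for sector-like domains in a convex cone that is smooth away from its vertex. Ciraolo and Roncoroni [CR, Theorem 1] extended it to the operators $\operatorname{div}(f'(|\nabla u|)\nabla u/|\nabla u|)$, with $f(0)=f'(0)=0$, $f''>0$ and $f$ superlinear. They assume

$$u\in W^{1,\infty}(\Omega)\qquad\text{and}\qquad f'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\in W^{1,2}(\Omega).\tag{1.1}$$

Later work treats anisotropic operators [We], the Laplacian in nonsmooth cones [P], and the Laplacian with a homogeneous weight [AFSS]. The last paper again assumes $u\in W^{1,\infty}\cap W^{2,2}$.

**Rough domains in $\mathbb R^N$.** Figalli and Zhang [FZ1] proved Serrin's theorem for the Laplacian on bounded indecomposable sets of finite perimeter with $\mathcal H^{N-1}(\partial^*\Omega\cap B_r)\le Cr^{N-1}$. Other proofs for Lipschitz domains are in [DZ, DR]. Without the density bound there are planar counterexamples [X].

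In [FZ2], Figalli and Zhang treat the Finsler Laplacian, $F=H^2/2$, with $H$ uniformly convex and of class $C^{2,\gamma}$. Besides the upper density bound, they assume a lower density bound and the bound $\int_{\partial^*\Omega}\int_0^1\beta(x,s)^2\,\frac{ds}s\,d\mathcal H^{N-1}<\infty$ on the Jones numbers.

### 1.2 Setting

Let $N\ge2$, and let $\Sigma\subset\mathbb R^N$ be any nonempty open convex cone with vertex $0$. The case $\Sigma=\mathbb R^N$ is allowed.

The weight $w$ is either $w\equiv1$, in which case we set $\alpha=0$, or a positive function on $\Sigma$, homogeneous of degree $\alpha>0$, with $w^{1/\alpha}$ concave. These are the weights of [CRS]. They are locally Lipschitz in $\Sigma$ and bounded on bounded sets. Put $m=N+\alpha$.

Throughout, we assume

$$F\in C^1(\mathbb R^N)\cap C^2(\mathbb R^N\setminus\{0\}),\quad F(0)=0,\quad DF(0)=0,\quad D^2F>0\text{ off }0,\quad \lim_{|\xi|\to\infty}\frac{F(\xi)}{|\xi|}=\infty .$$

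The Legendre transform $F^*$ is then nonnegative, $C^1$, strictly convex and superlinear. Moreover $DF^*=(DF)^{-1}$ and $F^*(DF(\xi))=DF(\xi)\cdot\xi-F(\xi)$.

Fix $\lambda>0$ and write $a=DF(\nabla u)$. We study the problem

$$\operatorname{div}(wa)=-w\ \text{ in }\Omega,\qquad u=0,\ \ F^*(a)=\lambda\ \text{ on }\partial\Omega\cap\Sigma,\qquad wa\cdot\nu=0\ \text{ on }\partial\Omega\cap\partial\Sigma .$$

For a unit vector $n$, the function $t\mapsto F^*(DF(tn))$ increases strictly from $0$ to $\infty$. So we can define continuous positive functions $q$ and $\sigma$ on the sphere by

$$F^*\big(DF(q(n)n)\big)=\lambda,\qquad \sigma(n)=DF(q(n)n)\cdot n .$$

The basic example is $F=f(H)$, where $f$ is as above and $H$ is a norm, not necessarily even, of class $C^2$ with $D^2(H^2)>0$ off the origin. The overdetermined condition then reads $H(\nabla u)=c$, and $\sigma(n)=f'(c)H(n)$.

In what follows $\Omega\subset\Sigma$ is bounded and measurable, with $|\Omega|>0$. The function $u\in W^{1,1}(\Sigma)$ vanishes a.e. off $\Omega$ and has finite energy, meaning $a\cdot\nabla u\in L^1$. Then $a\in L^1$, because $|a|\le F^*(a)+\max_{\overline B_1}F$. Unmarked volume integrals are over $\Sigma$.

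**Weak solutions.** Suppose that $\Omega$ has locally finite perimeter in $\Sigma$. Let $\Gamma=\Sigma\cap\partial^*\Omega$, let $n$ be the inner normal, and suppose that the measure $\mu=\sigma(n)\,w\,\mathcal H^{N-1}|_\Gamma$ is finite. We call $(\Omega,u)$ a *weak solution* if

$$\int a\cdot\nabla\varphi\;w=\int_\Omega\varphi\,w-\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).\tag{1.2}$$

By mollification, (1.2) holds for all Lipschitz $\varphi$. For $\Sigma=\mathbb R^N$, $w\equiv1$ and $F=H^2/2$, this is the formulation of [FZ1, FZ2].

**The mixed problem.** Let $\mathcal T$ be the set of $\varphi\in W^{1,1}(\Sigma)$ with bounded support and $|\nabla\varphi|\le C_\varphi(1+|\nabla u|)$. Let $\mathcal T_0$ consist of those $\varphi\in\mathcal T$ that vanish a.e. off $\Omega$. We say that $u$ *solves the mixed problem* if $|a||\nabla u|\in L^1$ and

$$\int a\cdot\nabla\varphi\;w=\int\varphi\,w\qquad\text{for all }\varphi\in\mathcal T_0.\tag{1.3}$$

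For the $p$-Laplacian, the usual $W^{1,p}$ solution of the Dirichlet–Neumann problem has this property.

**Model solutions.** Set

$$U_z(x)=m\Big[\lambda-F^*\Big(\frac{z-x}{m}\Big)\Big],\qquad K_z=\{U_z>0\}=z+K_0 .$$

The set $K_z$ is bounded and strictly convex. It is a ball if $F=f(|\xi|)$ and a Wulff shape if $F=f(H)$.

Call $z\in\overline\Sigma$ *admissible* if $w1_\Sigma$ is $\alpha$-homogeneous about $z$ inside $K_z$, that is,

$$(x-z)\cdot\nabla(w1_\Sigma)=\alpha\,w1_\Sigma\quad\text{in }\mathcal D'(K_z).\tag{1.4}$$

The origin is always admissible. For $w\equiv1$, admissibility means that $\Sigma$ coincides in $K_z$ with a cone with vertex $z$.

### 1.3 Results

**Theorem 1 (classification).** The pair $(\Omega,u)$ is a weak solution with $u$ Lipschitz if and only if there are admissible points $z_1,\dots,z_J$ such that the sets $\Sigma\cap K_{z_i}$ are pairwise disjoint and

$$\Omega=\bigcup_{i=1}^J(\Sigma\cap K_{z_i})\ \text{ up to a null set},\qquad u=\sum_{i=1}^J(U_{z_i})_+ .$$

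If $\Omega$ is indecomposable relative to $\Sigma$, then $J=1$.

The next result uses a condition saying that the large sublevel sets of $F$ have bounded eccentricity:

$$\text{there is }\Lambda\ge1\text{ such that }F(\xi')\le F(\xi)\text{ whenever }|\xi|\ge\Lambda\text{ and }|\xi'|\le|\xi|/\Lambda.\tag{B}$$

It holds for every $F=f(H)$, with no further growth condition on $f$. It also holds whenever $F$ is comparable to $|\xi|^p$ at infinity.

**Theorem 2 (Lipschitz criterion).** Let $w\equiv1$ and assume (B). A weak solution is Lipschitz if and only if, for some constant $C$,

$$\mathcal H^{N-1}(\Gamma\cap B_r(x))\le Cr^{N-1}\qquad\text{for all }x\in\mathbb R^N,\ r>0.\tag{D}$$

In particular, every weak solution satisfying (D) has the form given in Theorem 1. This covers all Lipschitz domains.

**Corollary 3 (classical solutions).** Let $\Omega\subset\Sigma$ be a bounded connected open set lying locally on one side of the $C^1$ hypersurface $\Gamma_0=\Sigma\cap\partial\Omega$. Put $E=\overline{\Gamma_0}\cap\partial\Sigma$. Let $u\in C^1(\Omega\cup\Gamma_0)$, extended by zero, satisfy $u=0$ and $\partial_nu=q(n)$ on $\Gamma_0$. Assume one of the following.

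* **(a)** $\nabla u$ is bounded, $\mathcal H^{N-1}(E)=0$, and $\int_\Omega a\cdot\nabla\varphi\,w=\int_\Omega\varphi\,w$ for all smooth $\varphi$ vanishing near $\overline{\Gamma_0}$.
* **(b)** $w\equiv1$, (B) holds, $\overline{\Gamma_0}$ is a compact $C^1$ hypersurface with boundary $E$, and $u$ solves the mixed problem.

Then $\Omega=\Sigma\cap K_z$ and $u=U_z$ in $\Omega$, for some admissible $z$.

### 1.4 What is new

1. Corollary 3(a) contains [CR, Theorem 1] with the second hypothesis in (1.1) deleted. When $\Gamma_0$ is $C^1$ up to its edge, part (b) also replaces the first hypothesis by finite energy, for every $f$ allowed in [CR]. The cone need not be smooth, and nothing is assumed about the contact angle.
2. Theorems 1 and 2 extend the finite-perimeter theory from $\mathbb R^N$ to all convex cones.
3. Already in $\mathbb R^N$ they improve [FZ2]. The lower density bound and the $\beta$-number bound are removed, and $H^2/2$ may be replaced by any $f(H)$, for instance $H^p/p$ with $1<p<\infty$.
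4. Theorem 1 allows weights, and Lagrangians whose level sets are not homothetic.

We do not treat the space-form problem of [CR, Theorem 2].

**Method and credit.** We use a version of Weinberger's function,

$$P=F^*(a)+u/m,$$

and an integral inequality in the spirit of [BNST, CS, CR]. We prove this inequality only for smooth solutions of penalised obstacle problems, and its right-hand side involves only first derivatives. Approximation by smooth convex domains is used as in [CM, CFR].

Blowing up at reduced boundary points is an idea from [FZ1, FZ2]. We combine it with conservation of flux through the layers $\{0<u<\varepsilon\}$, which makes quantitative rectifiability unnecessary. Section 6 adapts De Giorgi's level-set method to Lagrangians without a doubling condition.

### 1.5 Standard tools

* **(T1)** De Giorgi's structure theorem [M, Ch. 15]. At each $y\in\Gamma$, the blow-ups of $\Omega$ and of its perimeter measure converge to a half-space and its perimeter measure, and $y$ is a Lebesgue point of $n$. Up to an $\mathcal H^{N-1}$-null set, $\Gamma$ is a countable union of compact subsets of $C^1$ hypersurfaces.
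* **(T2)** The strong maximum principle [GT, Thm 8.19]. Let $h\ge0$ be a continuous weak solution of $\operatorname{div}(B\nabla h)=0$ in a domain, with $B$ bounded and uniformly elliptic. If $h$ vanishes at a point, then $h\equiv0$.
* **(T3)** Regularity for conormal problems ([LU, Ch. 10] and Schauder theory). In a smooth bounded domain, consider $\operatorname{div}(\omega D\Phi(\nabla v))=g(x,v)$ with $D\Phi(\nabla v)\cdot\nu=0$ on the boundary. Suppose the data are smooth, $\inf\omega>0$, $\partial_vg$ is bounded, and $c\,\mathrm{Id}\le D^2\Phi\le C\,\mathrm{Id}$. Then $H^1$ solutions are smooth up to the boundary.
* **(T4)** For $\varphi\in W^{1,1}(\Sigma)$ we have $\|\varphi\|_{L^{N/(N-1)}(\Sigma)}\le C\|\nabla\varphi\|_{L^1(\Sigma)}$, and $\mathcal H^{N-1}$-a.e. point of $\Sigma$ is a Lebesgue point of $\varphi$. If a measure $\mu$ on $\Sigma$ satisfies $\mu(B_r)\le Cr^{N-1}$ for all balls, then $\int|\varphi|\,d\mu\le C'\|\nabla\varphi\|_{L^1(\Sigma)}$ for $\varphi\in C_c^\infty(\mathbb R^N)$. See [Z, Ch. 5] for $\mathbb R^N$; for other cones, reflect across the Lipschitz graph $\partial\Sigma$.
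* **(T5)** If $G\subset B_1$ is open and convex, and $g\in W^{1,1}(G)$ vanishes on a set of measure $c>0$, then $\|g\|_{L^1(G)}\le C_Nc^{-1}\|\nabla g\|_{L^1(G)}$ [GT, Lemmas 7.12 and 7.16].

We also use a fact from linear algebra. Let $M=AS$, with $A$ and $S$ symmetric and $A>0$. Then $M=A^{1/2}(A^{1/2}SA^{1/2})A^{-1/2}$, so

$$\operatorname{tr}(M^2)=|A^{1/2}SA^{1/2}|^2\ge\frac{\lambda_{\min}(A)}{\lambda_{\max}(A)}\,|M|^2 .\tag{1.5}$$

## 2. The mixed problem

A Lipschitz weak solution solves the mixed problem. Indeed, each $\varphi\in\mathcal T_0$ is then Lipschitz, and it vanishes on $\Gamma$ because $\Sigma\setminus\Omega$ has density $1/2$ there.

Let $u$ be any solution of the mixed problem. Testing with $u_-=\max(-u,0)$ gives $u\ge0$. Testing with $u$ gives

$$\int a\cdot\nabla u\;w=\int u\,w.\tag{2.1}$$

Define

$$\theta_\varepsilon=\min(u/\varepsilon,1),\qquad \mu_\varepsilon=\frac1\varepsilon\,1_{\{0<u<\varepsilon\}}\,a\cdot\nabla u\;w\,dx\ \ge0 .$$

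For Lipschitz $\varphi$, test (1.3) with $\varphi\theta_\varepsilon$. Since $a=0$ a.e. on $\{u=0\}$, we get

$$\int\varphi\,d\mu_\varepsilon=\int\theta_\varepsilon(\varphi-a\cdot\nabla\varphi)\,w\ \xrightarrow[\varepsilon\to0]{}\ \int_{\{u>0\}}\varphi\,w-\int a\cdot\nabla\varphi\;w .\tag{2.2}$$

In particular,

$$\int a\cdot\nabla\varphi\;w\le\int_{\{u>0\}}\varphi\,w\qquad\text{for all Lipschitz }\varphi\ge0.\tag{2.3}$$

## 3. Approximation by smooth Neumann problems

In this section $u$ solves the mixed problem. We assume that there is an $L$-Lipschitz function $\psi$ on $\mathbb R^N$ with

$$\psi\ge2u\ \text{ a.e. in }\Sigma,\qquad\psi=0\ \text{ a.e. in }\Sigma\setminus\Omega.\tag{3.1}$$

If $u$ is Lipschitz, an extension of $2u$ will do.

Fix $R$ with $\overline\Omega\subset B_R$ and put $G=\Sigma\cap B_R$. Choose the following objects.

* Smooth convex domains $G_k\Subset G$ increasing to $G$.
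* Smooth positive weights $w_k$ on $\overline{G_k}$, uniformly bounded and converging locally uniformly to $w$, with $w_k^{1/\alpha}$ concave. They are obtained by mollifying $w^{1/\alpha}$. If $\alpha=0$, take $w_k=1$.
* Smooth $F_k$ with $c_k\mathrm{Id}\le D^2F_k\le C_k\mathrm{Id}$, converging to $F$ in $C^1_{loc}(\mathbb R^N)$ and in $C^2_{loc}(\mathbb R^N\setminus\{0\})$. To obtain them, mollify $\min_\eta\{F(\eta)+\frac k2|\xi-\eta|^2\}$ at a sufficiently small scale and add $|\xi|^2/k$.
* Smooth $L$-Lipschitz functions $\psi_k\ge\psi$ converging uniformly to $\psi$.
* A smooth Lipschitz function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta'>0$ on $(0,\infty)$, and $\beta(+\infty)=+\infty$.

Write $\operatorname{div}_kX=w_k^{-1}\operatorname{div}(w_kX)$. Let $v_k$ minimise, on $H^1(G_k)$, the convex coercive functional

$$\int_{G_k}\Big[F_k(\nabla v)-v+\int_0^{v-\psi_k}\beta(kt)\,dt\Big]w_k .$$

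By (T3), $v_k\in C^\infty(\overline{G_k})$. The field $a_k=DF_k(\nabla v_k)$ satisfies

$$\operatorname{div}_ka_k=\beta\big(k(v_k-\psi_k)\big)-1\ \text{ in }G_k,\qquad a_k\cdot\nu=0\ \text{ on }\partial G_k,\tag{3.2}$$

where $\nu$ is the outer normal. Let $W_k=Da_k=D^2F_k(\nabla v_k)D^2v_k$.

**Proposition 4.** The function $u$ is Lipschitz, and along a subsequence the following hold.

1. The gradients $\nabla v_k$ are uniformly bounded, $\|v_k-u\|_{L^\infty(G_k)}\to0$, and $\nabla v_k\to\nabla u$ a.e.
2. If $\phi\in C^\infty(\mathbb R)$ is nonnegative and vanishes on $(-\infty,s]$ for some $s>0$, then

$$\limsup_{k\to\infty}\int_{G_k}\phi(v_k)\operatorname{tr}\big[(W_k+\tfrac1m\mathrm{Id})^2\big]w_k\le\int_\Omega(P-\lambda)\big[\phi''(u)\,a\cdot\nabla u-\phi'(u)\big]w .\tag{3.3}$$

*Proof.* Direct differentiation gives

$$\operatorname{div}_k(W_ka_k)=\operatorname{tr}(W_k^2)-D^2\log w_k(a_k,a_k)+a_k\cdot\nabla\operatorname{div}_ka_k .\tag{3.4}$$

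Here $\operatorname{tr}(W_k^2)\ge0$ by (1.5), and $D^2\log w_k\le0$. Differentiating $a_k\cdot\nu=0$ along the tangent field $a_k$, and using the convexity of $G_k$, gives

$$W_ka_k\cdot\nu=-(D_{a_k}\nu)\cdot a_k\le0\quad\text{on }\partial G_k.\tag{3.5}$$

Integrating (3.2) gives

$$\int_{G_k}\beta\big(k(v_k-\psi_k)\big)w_k=\int_{G_k}w_k.\tag{3.6}$$

*Step 1: gradient bound.* Put

$$e=F_k(\nabla v_k)-\max_{|\xi|\le L}F_k(\xi),\qquad \gamma=k\beta'\big(k(v_k-\psi_k)\big)\ge0 .$$

Then $W_ka_k=D^2F_k(\nabla v_k)\nabla e$. By (3.4) and the convexity of $F_k$,

$$\operatorname{div}_k(W_ka_k)\ge\gamma\,a_k\cdot(\nabla v_k-\nabla\psi_k)\ge\gamma e .$$

Multiply by $e_+w_k$, integrate, and use (3.5):

$$\int_{G_k}\big[D^2F_k(\nabla v_k)\nabla e_+\cdot\nabla e_++\gamma e_+^2\big]w_k\le0 .$$

So $e_+$ is constant. If this constant were positive, then $\gamma\equiv0$ and hence $v_k\le\psi_k$, contradicting (3.6). Thus $e\le0$. The convex functions $F_k$ converge locally uniformly to the coercive function $F$, so $\nabla v_k$ is bounded independently of $k$.

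*Step 2: convergence.* By (3.6), $v_k-\psi_k=\beta^{-1}(1)/k$ at some point. Extend each $v_k$ to $\mathbb R^N$ with the same Lipschitz constant. A subsequence converges locally uniformly to a Lipschitz function $v$, and (3.6) forces $v\le\psi$ in $G$.

Hence $v_+1_G\in\mathcal T_0$. Apply (1.3) to this function and (2.3) to $v_-$, and use (2.1). This yields

$$\mathcal I:=\int_G\big[(v-u)-a\cdot\nabla(v-u)\big]w\le0 .$$

Now test (3.2) with $v_k-u$. Since $u\le\psi_k$, we have $\beta(k(v_k-\psi_k))(v_k-u)\ge0$. Therefore

$$\int_{G_k}a_k\cdot\nabla(v_k-u)\,w_k\le\int_{G_k}(v_k-u)\,w_k .$$

Also $a_k-DF(\nabla v_k)\to0$ uniformly, and $\nabla v_k\to\nabla v$ weakly-$*$ in $L^\infty$. It follows that

$$0\le\int_{G_k}\big(DF(\nabla v_k)-DF(\nabla u)\big)\cdot\nabla(v_k-u)\,w_k\le\mathcal I+o(1).$$

So $\mathcal I=0$. By strict monotonicity of $DF$, a further subsequence satisfies $\nabla v_k\to\nabla u$ a.e. Thus $v-u$ is constant in $G$, and $\mathcal I=0$ shows that the constant is zero. This proves that $u$ is Lipschitz, and gives (1).

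*Step 3: the inequality.* For large $k$ we have $v_k<2u\le\psi_k$ on $\{v_k\ge s\}$, so $\operatorname{div}_ka_k=-1$ there. Put

$$X=W_ka_k+\frac{a_k}{m},\qquad \tau=a_k\cdot\nabla\log w_k .$$

On $\{v_k\ge s\}$ we have $\operatorname{tr}W_k+\tau=-1$. Concavity of $w_k^{1/\alpha}$ gives $-D^2\log w_k(a_k,a_k)\ge\tau^2/\alpha$. So (3.4) gives, on this set,

$$\operatorname{div}_kX\ge\operatorname{tr}(W_k^2)+\frac{\tau^2}\alpha-\frac1m=\operatorname{tr}\big[(W_k+\tfrac1m\mathrm{Id})^2\big]+\frac1\alpha\Big(\tau+\frac\alpha m\Big)^2 .$$

If $\alpha=0$, the terms containing $\tau$ are omitted.

Let $P_k=a_k\cdot\nabla v_k-F_k(\nabla v_k)+v_k/m$. Then $X\cdot\nabla v_k=a_k\cdot\nabla P_k$. On $\partial G_k$ we have $X\cdot\nu\le0$ and $a_k\cdot\nu=0$. Two integrations by parts give

$$\begin{aligned}\int_{G_k}\phi(v_k)\operatorname{div}_kX\;w_k&\le-\int_{G_k}\phi'(v_k)\,a_k\cdot\nabla(P_k-\lambda)\,w_k\\&=\int_{G_k}(P_k-\lambda)\big[\phi''(v_k)\,a_k\cdot\nabla v_k-\phi'(v_k)\big]w_k .\end{aligned}$$

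Now (3.3) follows from (1) and dominated convergence. ∎

## 4. The boundary layer and the Pohozaev identity

In this section $(\Omega,u)$ is a weak solution and $u$ is $L$-Lipschitz.

By (1.2), the limit in (2.2) equals $\int\varphi\,d\mu-\int_{\Omega\cap\{u=0\}}\varphi\,w$. This is nonnegative whenever $\varphi\ge0$, and $\mu$ is singular with respect to Lebesgue measure. Hence

$$\Omega=\{u>0\}\ \text{ up to a null set},\qquad\mu_\varepsilon(\Sigma)\to\mu(\Sigma).\tag{4.1}$$

**Lemma 5.** Let $y\in\Gamma$ and $n=n(y)$. As $\varepsilon\to0$, the functions $u_\varepsilon(x)=u(y+\varepsilon x)/\varepsilon$ converge to $q(n)(x\cdot n)_+$, locally uniformly and in $W^{1,1}_{loc}(\mathbb R^N)$.

*Proof.* *Compactness.* Suppose that uniformly Lipschitz functions $v_j$ converge locally uniformly to $v$, and that $\omega_j\to1$ locally uniformly. Suppose also that the distributions $\operatorname{div}(\omega_jDF(\nabla v_j))$ are locally uniformly bounded measures. Testing with $\zeta(v_j-v)$, where $0\le\zeta\in C_c^\infty$, gives

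$$\int_{\mathbb R^N}\zeta\,\big(DF(\nabla v_j)-DF(\nabla v)\big)\cdot\nabla(v_j-v)\to0 .$$

By strict monotonicity, $\nabla v_j\to\nabla v$ in $L^1_{loc}$.

Let $\mathcal C$ be the set of $L$-Lipschitz functions $v\ge0$ on $\mathbb R^N$ such that

$$v=0\ \text{ on }\{x\cdot n\le0\},\qquad\operatorname{div}DF(\nabla v)=\sigma(n)\,\mathcal H^{N-1}|_{n^\perp}.$$

By (T1) and the preceding paragraph, every subsequential limit of $u_\varepsilon$ lies in $\mathcal C$, and the gradients converge in $L^1_{loc}$. The same paragraph shows that $\mathcal C$ is compact. It remains to show that $\mathcal C=\{q(n)(x\cdot n)_+\}$.

*Comparison with linear functions.* Fix $\xi_0\ne0$. There are $c,C>0$ such that, for $|\xi|\le L$,

$$|DF(\xi_0)-DF(\xi)|\le C|\xi_0-\xi|,\qquad(DF(\xi_0)-DF(\xi))\cdot(\xi_0-\xi)\ge c|\xi_0-\xi|^2 .$$

Near $\xi_0$ this follows from $D^2F(\xi_0)>0$, and elsewhere from compactness.

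Let $\ell=t(x\cdot n)_+$ with $t>0$, and let $v\in\mathcal C$. Put $h=\ell-v$ and $b=DF(\nabla\ell)-DF(\nabla v)$. Both vanish in $\{x\cdot n<0\}$. Hence $|b|\le C|\nabla h|$ and $b\cdot\nabla h\ge c|\nabla h|^2$ a.e. in $\mathbb R^N$. It follows that $b=B\nabla h$, where

$$B=\mathrm{Id}-\frac{\nabla h\otimes\nabla h}{|\nabla h|^2}+\frac{b\otimes b}{b\cdot\nabla h}$$

is bounded and uniformly elliptic. We set $B=\mathrm{Id}$ where $\nabla h=0$.

*Classification.* Let $t=\max_{v\in\mathcal C}v(n)$, attained at $\bar v$, and let $\ell=t(x\cdot n)_+$. The class $\mathcal C$ is invariant under $v\mapsto v(x'+r\,\cdot)/r$ for $x'\perp n$ and $r>0$. Hence $v\le\ell$ for all $v\in\mathcal C$. Since $0\notin\mathcal C$, we have $t>0$.

The function $h=\ell-\bar v\ge0$ solves $\operatorname{div}(B\nabla h)=0$ in $\{x\cdot n>0\}$ and vanishes at the point $n$. By (T2), $\bar v=\ell$. Thus $\ell\in\mathcal C$, which means $DF(tn)\cdot n=\sigma(n)$. So $t=q(n)$.

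Finally, let $v\in\mathcal C$ be arbitrary. Since $\ell$ and $v$ solve the same equation, $h=\ell-v\ge0$ solves $\operatorname{div}(B\nabla h)=0$ in all of $\mathbb R^N$. It vanishes on a half-space, so $v=\ell$ by (T2). ∎

The next lemma shows that the rest of the topological boundary carries no flux.

**Lemma 6.** For every continuous $\Psi:\mathbb R^N\times\mathbb R^N\to\mathbb R$,

$$\lim_{\varepsilon\to0}\int\Psi(x,\nabla u)\,d\mu_\varepsilon=\int\Psi(y,q(n)n)\,d\mu(y).$$

*Proof.* Only the values of $\Psi$ on a compact set matter. First suppose that $\Psi\ge0$ there.

For $y\in\Gamma$ and $R>0$, Lemma 5 gives

$$\varepsilon^{1-N}\int_{B_{R\varepsilon}(y)}\Psi(x,\nabla u)\,d\mu_\varepsilon\ \longrightarrow\ \Psi(y,qn)\,\sigma(n)\,w(y)\;q\,\big|B_R\cap\{0<x\cdot n<1/q\}\big|,$$

where $n=n(y)$ and $q=q(n)$.

Let $S\subset\Gamma$ be a finite disjoint union of compact subsets of $C^1$ hypersurfaces. With $\omega_{N-1}$ the volume of the unit ball of $\mathbb R^{N-1}$,

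$$\sup_x\mathcal H^{N-1}(S\cap B_r(x))\le(1+o(1))\,\omega_{N-1}r^{N-1}\qquad\text{as }r\to0 .$$

Integrate the previous limit over $y\in S$. Fubini's theorem and Fatou's lemma give

$$\liminf_{\varepsilon\to0}\int\Psi(x,\nabla u)\,d\mu_\varepsilon\ge\int_S\Psi(y,qn)\,\frac{q\,|B_R\cap\{0<x\cdot n<1/q\}|}{\omega_{N-1}R^{N-1}}\,d\mu(y).$$

The fraction tends to $1$ as $R\to\infty$. By (T1), $\mu(\Gamma\setminus S)$ can be made arbitrarily small. Hence

$$\liminf_{\varepsilon\to0}\int\Psi(x,\nabla u)\,d\mu_\varepsilon\ge\int\Psi(y,qn)\,d\mu .$$

For general $\Psi$, apply this to $C+\Psi$ and to $C-\Psi$ with $C$ large. The total masses converge by (4.1), and the claim follows. ∎

**Lemma 7.** We have

$$\lim_{\varepsilon\to0}\int|P-\lambda|\,d\mu_\varepsilon=0\qquad\text{and}\qquad\int_\Omega(P-\lambda)\,w=0 .$$

*Proof.* The first claim follows from Lemma 6 with $\Psi=|F^*(DF(\xi))-\lambda|$, because $u<\varepsilon$ holds $\mu_\varepsilon$-a.e.

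For the second, extend $\theta_\varepsilon$ to a compactly supported Lipschitz function $\eta$ on $\mathbb R^N$. For small $|t|$, the map $\Phi_t(x)=(1+t\eta(x))x$ is bi-Lipschitz, maps $\Sigma$ onto itself, and fixes $\{u=0\}$ pointwise. So $u_t=u\circ\Phi_t^{-1}$ lies in $\mathcal T_0$.

By convexity and (1.3), the quantity

$$\int\big(F(\nabla u_t)-u_t\big)w=\int\big[F(D\Phi_t^{-T}\nabla u)-u\big](1+t\eta)^\alpha\det D\Phi_t\;w$$

is minimal at $t=0$. Differentiating at $t=0$ gives

$$\int\Big[(F(\nabla u)-u)(m\eta+x\cdot\nabla\eta)-\eta\,a\cdot\nabla u-(x\cdot\nabla u)(a\cdot\nabla\eta)\Big]w=0 .$$

Equivalently,

$$\int\theta_\varepsilon\big[m(F(\nabla u)-u)-a\cdot\nabla u\big]w=\frac1\varepsilon\int_{\{0<u<\varepsilon\}}\big(F^*(a)+u\big)\,x\cdot\nabla u\;w.\tag{4.2}$$

By (2.1) and the identity $F(\nabla u)=a\cdot\nabla u-F^*(a)$, the left side tends to $-m\int_\Omega Pw$.

On the right side, the contribution of the summand $u$ is $O(|\{0<u<\varepsilon\}|)$, which tends to $0$. The rest equals $\int\Psi(x,\nabla u)\,d\mu_\varepsilon$, where

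$$\Psi(x,\xi)=\frac{F^*(DF(\xi))}{DF(\xi)\cdot\xi}\;x\cdot\xi,\qquad\Psi(x,0)=0 .$$

This function is continuous because the fraction lies in $[0,1]$. By Lemma 6, the right side of (4.2) tends to

$$\lambda\int_\Gamma x\cdot n\;w\,d\mathcal H^{N-1}=-m\lambda\int_\Omega w .$$

The last equality is the Gauss–Green formula for the field $wx$, whose divergence is $mw$. If $\Sigma\ne\mathbb R^N$, justify it by inserting the cutoff $\chi_\delta=\min(1,(d/\delta-1)_+)$, where $d=\operatorname{dist}(\cdot,\partial\Sigma)$. Since $d$ is $1$-homogeneous, $|x\cdot\nabla\chi_\delta|\le2\cdot1_{\{\delta<d<2\delta\}}$, so the error vanishes as $\delta\to0$. ∎

## 5. Proof of Theorem 1

Let $(\Omega,u)$ be a Lipschitz weak solution, and take the approximations of Proposition 4.

*Step 1: the defect vanishes.* Choose smooth functions $\phi_\varepsilon$ vanishing on $(-\infty,0]$, with

$$\phi_\varepsilon''\in C_c^\infty(0,\varepsilon),\qquad 0\le\phi_\varepsilon''\le2/\varepsilon,\qquad\int_0^\varepsilon\phi_\varepsilon''=1 .$$

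For $\phi=\phi_\varepsilon$, the right side of (3.3) is at most

$$2\int|P-\lambda|\,d\mu_\varepsilon-\int_\Omega(P-\lambda)\,\phi_\varepsilon'(u)\,w .$$

By Lemma 7 and (4.1), this tends to $0$ as $\varepsilon\to0$.

Let $B$ be a ball compactly contained in the open set $\{u>0\}\subset\Sigma$. The integrand on the left of (3.3) is nonnegative by (1.5), applied with $A=D^2F_k(\nabla v_k)$ and $S=D^2v_k+A^{-1}/m$. Also $\phi_\varepsilon(v_k)\ge v_k-\varepsilon\ge\frac12\inf_Bu$ on $B$, for small $\varepsilon$ and large $k$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain

$$\int_B\operatorname{tr}\big[(W_k+\tfrac1m\mathrm{Id})^2\big]\to0 .\tag{5.1}$$

*Step 2: $a$ is locally affine.* Fix $\delta>0$. For large $k$, on the set $\{|a_k|\ge\delta\}$ the gradient $\nabla v_k$ lies in a fixed compact subset of $\mathbb R^N\setminus\{0\}$. There the eigenvalues of $D^2F_k$ are bounded above and below, uniformly in $k$. By (1.5) and (5.1),

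$$(W_k+\tfrac1m\mathrm{Id})\,1_{\{|a_k|\ge\delta\}}\to0\quad\text{in }L^2(B).$$

Let $T_\delta(b)=\chi(|b|/\delta)\,b$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We have $D[T_\delta(a_k)]=DT_\delta(a_k)W_k$, and $a_k\to a$ boundedly a.e. Passing to the limit gives

$$D[T_\delta(a)]=-\tfrac1mDT_\delta(a)\quad\text{in }\mathcal D'(B).$$

The matrices $DT_\delta(b)$ are uniformly bounded and tend to $1_{\{b\ne0\}}\mathrm{Id}$ as $\delta\to0$. Hence $Da=-\frac1m1_{\{a\ne0\}}\mathrm{Id}$, and $a$ is Lipschitz in $B$.

The equation $\operatorname{div}a+a\cdot\nabla\log w=-1$ therefore holds a.e. in $B$, and it forces $a\ne0$ a.e. Thus $Da=-\frac1m\mathrm{Id}$ in $\{u>0\}$.

*Step 3: the components.* Let $V$ be a connected component of $\{u>0\}$. By Step 2, $a=(z-x)/m$ in $V$ for some $z\in\mathbb R^N$. Hence $\nabla u=DF^*(a)=\nabla U_z$. So $u=U_z+c$ and $P=\lambda+c/m$ in $V$, for some constant $c$.

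Testing (1.3) with $\theta_\varepsilon1_V$ gives $\mu_\varepsilon(V)\to\int_Vw>0$. Lemma 7 then yields $c=0$, so $V\subset\Sigma\cap K_z$. Since $u=0$ on $\Sigma\cap\partial V$, the connected set $\Sigma\cap K_z$ does not meet $\partial V$. Therefore $V=\Sigma\cap K_z$.

Testing (1.3) with functions in $C_c^\infty(K_z)$ gives

$$\operatorname{div}\big(w1_\Sigma\,(x-z)\big)=m\,w1_\Sigma\quad\text{in }\mathcal D'(K_z),\tag{5.2}$$

which is (1.4). Since $w1_\Sigma>0$ on $V$, homogeneity about $z$ shows that $z\in\overline\Sigma$. So $z$ is admissible.

Finally, $V\supset z+(\Sigma\cap K_0)$, so $|V|\ge|\Sigma\cap K_0|$. Hence there are finitely many components. Together with (4.1), this gives the stated form of $(\Omega,u)$.

*Step 4: the converse.* Let $z$ be admissible. On $\partial K_z$ we have $\nabla U_z=q(n)n$. Each ray from the origin meets $\partial K_z$ at most twice, so $\mathcal H^{N-1}(\partial K_z\cap\partial\Sigma)=0$. Thus (5.2) and the divergence theorem in $K_z$ give (1.2) for the pair $(\Sigma\cap K_z,(U_z)_+)$.

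By strict convexity, the closures of two disjoint sets $\Sigma\cap K_{z_i}$ have at most one common point in $\Sigma$. Hence the identities (1.2) add, and so do the relative perimeters. This proves the converse and the assertion about indecomposable sets. ∎

## 6. The Lipschitz bound

Until the proof of Corollary 3, we assume $w\equiv1$ and (B). Put $\overline F(t)=\max_{|\xi|\le t}F(\xi)$ and $h(t)=\overline F(t)/t$. The function $\overline F$ is convex, and $h$ is nondecreasing and tends to infinity.

If $|\xi|\ge\Lambda$, then (B) and convexity give $DF(\xi)\cdot(\xi'-\xi)\le0$ for all $|\xi'|\le|\xi|/\Lambda$. Hence

$$DF(\xi)\cdot\xi\ge\frac{|DF(\xi)||\xi|}\Lambda,\qquad DF(\xi)\cdot\xi\ge F(\xi)\ge\overline F(|\xi|/\Lambda)\qquad\text{for }|\xi|\ge\Lambda.\tag{6.1}$$

In particular, finite energy implies $|a||\nabla u|\in L^1$.

Fix a probability density $\varrho\in C_c^\infty(\Sigma)$. For a function $\varphi$ on $\Sigma$, extended by zero, put $\varphi_\delta(x)=\int\varphi(x+\delta y)\varrho(y)\,dy$.

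**Lemma 8.** If $\varphi\in\mathcal T$, then $\varphi_\delta\in C_c^\infty(\mathbb R^N)$, $\varphi_\delta\to\varphi$ in $W^{1,1}(\Sigma)$, and $\int a\cdot\nabla\varphi_\delta\to\int a\cdot\nabla\varphi$.

*Proof.* Since $\Sigma+\Sigma\subset\Sigma$, we have $\nabla\varphi_\delta=(\nabla\varphi)_\delta$ in $\Sigma$. This gives the convergence in $W^{1,1}$.

Let $g=|\nabla u|/\Lambda$. Then $|\nabla\varphi_\delta|\le C(1+g_\delta)$, and $\overline F(g)\in L^1$ by (6.1). The inequalities of Young and Jensen give

$$|a|\,g_\delta\le F^*(a)+\overline F(g_\delta)\le F^*(a)+\big(\overline F(g)\big)_\delta .$$

The right side converges in $L^1$, so Vitali's theorem gives the last claim. ∎

Let $Z$ be the set of $z\in\overline\Sigma$ such that $|(\Sigma\setminus\Omega)\cap B_r(z)|>0$ for all $r>0$. It contains a.e. point of $\Sigma\setminus\Omega$.

**Proposition 9.** Let $u$ solve the mixed problem. Let $E\subset\partial\Sigma$ be compact, possibly empty. Suppose that

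$$\Big|\int a\cdot\nabla\varphi\Big|\le A\int|\nabla\varphi|\tag{6.2}$$

for all $\varphi\in C_c^\infty(\mathbb R^N\setminus E)$. Suppose also that there are $\kappa\in(0,\frac14)$ and $r_0>0$ with the following property: for all $z\in Z$ and $r\le r_0$, some $z'\in Z\cap B_{r/2}(z)$ satisfies $\operatorname{dist}(z',E)\ge2\kappa r$. Then $u$ is Lipschitz.

*Proof.* Call $\varphi\in\mathcal T$ *good* if it vanishes near $E$ or belongs to $\mathcal T_0$. After enlarging $A$, (6.2) holds for all good $\varphi$. In the first case this follows from Lemma 8, and in the second from (1.3) and Sobolev's inequality.

*Step 1: a pointwise inequality.* Put $Q(\xi,\zeta)=DF(\xi)\cdot(\xi-\zeta)-A|\xi-\zeta|$. Fix $t_0\ge1$ with $h(t_0)\ge8\Lambda A$. Let $k\ge t_0$ and $|\zeta|\le k$.

If $|\xi|\ge2\Lambda k$, then (6.1) gives

$$k|DF(\xi)|\le\tfrac12DF(\xi)\cdot\xi,\qquad DF(\xi)\cdot\xi\ge h(k)|\xi|/\Lambda\ge8A|\xi| .$$

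So $Q\ge\frac14DF(\xi)\cdot\xi$ in this case. If $|\xi|<2\Lambda k$, convexity gives $Q\ge-F(\zeta)-3\Lambda Ak\ge-2kh(k)$. Thus, for all $\xi$,

$$Q(\xi,\zeta)\ge h(k)\Big(\frac{|\xi|}{4\Lambda}-3k\Big),\qquad Q(\xi,\zeta)\ge\tfrac14DF(\xi)\cdot\xi-C(k).\tag{6.3}$$

*Step 2: a supremum bound.* Let $b$ be $k$-Lipschitz, with $k\ge t_0$. Let $\varphi\ge0$ be good, and suppose that $\nabla\varphi=\pm\nabla(u-b)$ a.e. on $\{\varphi>0\}$, with a fixed sign. Applying (6.2) to $(\varphi-s)_+$ gives

$$\int_{\{\varphi>s\}}Q(\nabla u,\nabla b)\le0\qquad\text{for all }s\ge0.\tag{6.4}$$

By (6.3), $\int_{\{\varphi>s\}}|\nabla\varphi|\le13\Lambda k\,|\{\varphi>s\}|$.

Let $y(s)=\int(\varphi-s)_+$, so that $-y'(s)=|\{\varphi>s\}|$ a.e. The Hölder and Sobolev inequalities give $y\le Ck(-y')^{1+1/N}$. Integrating this differential inequality, and using $y(0)\le Ck|\{\varphi>0\}|^{1+1/N}$, we get

$$\operatorname{ess\,sup}\varphi\le Ck\,|\{\varphi>0\}|^{1/N},\qquad C=C(\Sigma,\Lambda).\tag{6.5}$$

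Taking $\varphi=u$ and $b=0$ shows that $u$ is bounded.

Now fix $z\in Z$ and $r\le r_0$. Replace $u$ by $u(z+r\,\cdot)/r$, and rescale $\Omega$, $Z$ and $E$ accordingly. The cone becomes its translate $\Sigma'=\Sigma-z/r$. Inequalities (6.2)–(6.5) are unchanged. Put $G=\Sigma'\cap B_1$. All constants below are independent of $z$ and $r$.

*Step 3: $u$ is small on a set of definite measure.* Let $z'$ be the rescaled point given by the hypothesis. The function $\varphi=(t_0(\kappa-|x-z'|)-u)_+$ vanishes near $E$. Its essential supremum is $t_0\kappa$, because $z'\in Z$. By (6.5), there is $c_0>0$ such that

$$|G\cap\{u<t_0\}|\ge2c_0.\tag{6.6}$$

*Step 4: $u$ is bounded outside a small set.* We claim that for each $\varepsilon\in(0,c_0)$ there is $M_\varepsilon>0$ with

$$|G\cap\{u>M_\varepsilon\}|\le2\varepsilon.\tag{6.7}$$

Let $d=\operatorname{dist}(\cdot,\mathbb R^N\setminus G)$. Since $G$ is a convex subset of $B_1$, there is $\delta=\delta(N,\varepsilon)\in(0,1)$ such that the convex set $G'=\{d>2\delta\}$ satisfies $|G\setminus G'|\le\varepsilon$. For $k\ge t_0$ put

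$$b_k=k\min\big(\delta,(d-\delta)_+\big),\qquad Y_k=\{u<b_k\}\subset G .$$

The function $(b_k-u)_+$ has compact support in $\Sigma'$, so it is good. By (6.4), $\int_{Y_k}Q(\nabla u,\nabla b_k)\le0$. The second inequality in (6.3) then gives $\int_{Y_k}a\cdot\nabla u\le C(k)$, and hence $\int_{Y_k}(|a|+|\nabla u|)\le C(k)$.

Let $t_0\le k'<k$. Since $Q(\nabla u,\nabla b_k)\ge-k|a|-A|\nabla u|-Ak$, we have

$$\int_{Y_k\setminus Y_{k'}}Q(\nabla u,\nabla b_k)\le-\int_{Y_{k'}}Q(\nabla u,\nabla b_k)\le k\,C(k').$$

The first inequality in (6.3) now yields

$$\frac1k\int_{Y_k\setminus Y_{k'}}|\nabla u|\le12\Lambda\,|Y_k\setminus Y_{k'}|+\frac{C_1(k')}{h(k)}.\tag{6.8}$$

Set $k_0=t_0/\delta$. Since $h\to\infty$, we can choose $k_j\ge2k_{j-1}$ with $C_1(k_{j-1})/h(k_j)\le2^{-j}$. Let $\Theta$ vanish on $[0,t_0]$, satisfy $\Theta(\delta k_j)=j$, and be affine between these points. Its slope on $[\delta k_{j-1},\delta k_j]$ is at most $2/(\delta k_j)$.

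On $G'$ we have $b_k=\delta k$. Summing (6.8) over the pairs $(k',k)=(k_{j-1},k_j)$ gives

$$\int_{G'}|\nabla\Theta(u)|\le\frac2\delta\big(12\Lambda|B_1|+1\big).$$

By (6.6), $\Theta(u)$ vanishes on a subset of $G'$ of measure at least $c_0$. So (T5) gives $|G'\cap\{u>\delta k_j\}|\le C/(\delta j)$. Taking $j$ large proves (6.7).

*Step 5: linear growth.* Let $S=\operatorname{ess\,sup}_Gu$ and $b=M_\varepsilon+4(S+t_0)(|x|-\frac12)_+$. The function $(u-b)_+1_{B_1}$ vanishes for $|x|>3/4$ and belongs to $\mathcal T_0$. By (6.5) and (6.7),

$$\operatorname*{ess\,sup}_{\Sigma'\cap B_{1/2}}u\le M_\varepsilon+C(S+t_0)\,\varepsilon^{1/N}\le M+S/4,$$

once $\varepsilon$ is fixed small enough.

Return to the original variables and put $S(r)=\operatorname{ess\,sup}_{\Sigma\cap B_r(z)}u$. We have shown that

$$\frac{S(r/2)}{r/2}\le2M+\frac12\,\frac{S(r)}r\qquad\text{for }r\le r_0 .$$

Since $u$ is bounded, iteration gives $S(r)\le Lr$ for all $r>0$, with $L$ independent of $z\in Z$. Hence $u\le L\operatorname{dist}(\cdot,Z)$ a.e. The function $\psi=2L\operatorname{dist}(\cdot,Z)$ satisfies (3.1), so $u$ is Lipschitz by Proposition 4. ∎

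### Proof of Theorem 2

Suppose that $u$ is Lipschitz. Testing (1.2) with a cutoff between $B_r(x)$ and $B_{2r}(x)$ gives

$$\mu(B_r(x))\le|\Omega\cap B_{2r}(x)|+Cr^{N-1}\le C'r^{N-1}.$$

Since $\min\sigma>0$, (D) follows.

Conversely, assume (D). By (1.2) and (T4), inequality (6.2) holds with $E=\emptyset$. By Proposition 9, it suffices to check (1.3).

Let $\varphi\in\mathcal T_0$. By (T4), $\mu$-a.e. point is a Lebesgue point of $\varphi$. The Lebesgue value there is $0$, because $\Sigma\setminus\Omega$ has density $1/2$ on $\Gamma$. So $\varphi_\delta\to0$ $\mu$-a.e. By the trace inequality in (T4), $\varphi_\delta$ is Cauchy in $L^1(\mu)$, and therefore $\int\varphi_\delta\,d\mu\to0$. Inserting $\varphi_\delta$ in (1.2) and using Lemma 8 gives (1.3). ∎

### Proof of Corollary 3

A function $\varphi\in C_c^\infty(\mathbb R^N\setminus E)$ is the sum of a smooth function vanishing near $\overline{\Gamma_0}$ and one compactly supported in $\Sigma$. Apply the weak equation to the first summand. Apply the divergence theorem to the second; this is legitimate because $wa$ is continuous up to $\Gamma_0$ and has bounded divergence. In both cases (a) and (b), this gives (1.2) for such $\varphi$, with $\Gamma=\Gamma_0$.

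*Case (a).* Since $E$ is compact and $\mathcal H^{N-1}(E)=0$, there are smooth functions $0\le\chi_j\le1$ vanishing near $E$, with $\chi_j\to1$ off $E$ and $\int|\nabla\chi_j|\to0$. The field $a$ is bounded. Testing with $\chi_j$ and using Fatou's lemma shows that $\mu$ is finite. Testing with $\chi_j\varphi$ then gives (1.2) for every $\varphi$.

So Theorem 1 applies. The open sets $\Omega$ and $\bigcup_i(\Sigma\cap K_{z_i})$ agree a.e., and each is the interior of its closure in $\Sigma$. Hence they are equal. Since $\Omega$ is connected, $J=1$.

*Case (b).* A compact $C^1$ hypersurface with boundary satisfies (D). So (T4) gives (6.2) for $\varphi\in C_c^\infty(\mathbb R^N\setminus E)$.

We check the geometric hypothesis of Proposition 9. If $\operatorname{dist}(z,E)\ge r/4$, take $z'=z$. Otherwise, start from a point of $E$ nearest to $z$ and move into $\Gamma_0\subset Z$ by a distance comparable to $r$ and less than $r/4$. Finitely many boundary charts of $\overline{\Gamma_0}$ cover $E$, so this can be done with $\operatorname{dist}(z',E)\ge2\kappa r$ for uniform $\kappa$ and $r_0$.

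By Proposition 9, $u$ is Lipschitz, and case (a) applies. ∎

## References

* [AFSS] M. Araújo, A. Freitas, M. Santos, J. S. Sindeaux, *Serrin's type problems in convex cones in Riemannian manifolds*, arXiv:2501.05551.
* [BC] C. Bianchini, G. Ciraolo, *Wulff shape characterizations in overdetermined anisotropic elliptic problems*, Comm. Partial Differential Equations 43 (2018).
* [BNST] B. Brandolini, C. Nitsch, P. Salani, C. Trombetti, *Serrin-type overdetermined problems: an alternative proof*, Arch. Ration. Mech. Anal. 190 (2008).
* [CFR] G. Ciraolo, A. Figalli, A. Roncoroni, *Symmetry results for critical anisotropic p-Laplacian equations in convex cones*, Geom. Funct. Anal. 30 (2020).
* [CM] A. Cianchi, V. Maz'ya, *Second-order two-sided estimates in nonlinear elliptic problems*, Arch. Ration. Mech. Anal. 229 (2018).
* [CR] G. Ciraolo, A. Roncoroni, *Serrin's type overdetermined problems in convex cones*, Calc. Var. Partial Differential Equations 59 (2020), article 28; arXiv:1806.08553.
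* [CRS] X. Cabré, X. Ros-Oton, J. Serra, *Sharp isoperimetric inequalities via the ABP method*, J. Eur. Math. Soc. 18 (2016).
* [CS] A. Cianchi, P. Salani, *Overdetermined anisotropic elliptic problems*, Math. Ann. 345 (2009).
* [DR] J. Domingo-Pasarin, X. Ros-Oton, *Regularity of Lipschitz free boundaries for weak solutions of Alt–Caffarelli type problems*, preprint (2026).
* [DZ] H. Dong, Y. R.-Y. Zhang, *Serrin's overdetermined theorem within Lipschitz domains*, arXiv:2509.05155.
* [FZ1] A. Figalli, Y. R.-Y. Zhang, *Serrin's overdetermined problem in rough domains*, J. Eur. Math. Soc. (2025).
* [FZ2] A. Figalli, Y. R.-Y. Zhang, *An anisotropic Serrin's problem in general domains*, arXiv:2603.06119.
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
* [LU] O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
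* [M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
* [P] G. Poggesi, *Soap bubbles and convex cones: optimal quantitative rigidity*, arXiv:2211.09429.
* [PT] F. Pacella, G. Tralli, *Overdetermined problems and constant mean curvature surfaces in cones*, Rev. Mat. Iberoam. 36 (2020), 841–867.
* [S] J. Serrin, *A symmetry problem in potential theory*, Arch. Ration. Mech. Anal. 43 (1971), 304–318.
* [W] H. Weinberger, *Remark on the preceding paper of Serrin*, Arch. Ration. Mech. Anal. 43 (1971), 319–320.
* [We] L. Weng, *An overdetermined problem of anisotropic equations in convex cones*, J. Differential Equations 268 (2020).
* [WX] G. Wang, C. Xia, *A characterization of the Wulff shape by an overdetermined anisotropic PDE*, Arch. Ration. Mech. Anal. 199 (2011).
* [X] *Serrin's overdetermined theorem and weak Bernoulli laws without Alt–Caffarelli regularity*, arXiv:2605.02034.
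* [Z] W. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
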